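\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\p}[1]{\bigskip\noindent\emph{#1}.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\title{The orders of finite quotients of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $n\geq 5$ the orders of the finite non-cyclic quotients of the braid group $B_n$ are exactly the multiples of $n!$, and that $n!/2$ divides the order of every non-trivial finite quotient of its commutator subgroup. For even $n\geq 46$ we also determine the greatest common divisor of the orders of those quotients that do not map onto $S_n$ or $A_n$, respectively.
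\end{abstract}

\maketitle

\section{Introduction}

We write $B_n$ for the $n$-strand braid group and $B_n'$ for its commutator subgroup, and we call a homomorphism cyclic if its image is a cyclic group. Suppose that a finite group $G$ receives a non-cyclic homomorphism from $B_n$, or a non-trivial one from $B_n'$. What can the order of $G$ be? Chudnovsky--Kordek--Li--Partin~\cite{cklp} gave superexponential lower bounds for $n\geq 5$, and Kolay~\cite{kolay1,kolay2} improved these to the sharp bounds $|G|\geq n!$ and $|G|\geq n!/2$. Our main results strengthen Kolay's inequalities to divisibility statements, and thereby determine all of the orders that occur.

\begin{theorem}\label{thm:main1}
Let $n\geq 5$. If a finite group $G$ admits a non-cyclic homomorphism $B_n\to G$, then
\[
n!\ \text{ divides }\ |G|.
\]
Conversely, every positive multiple of $n!$ is the order of a non-cyclic quotient of $B_n$.
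\end{theorem}

\begin{theorem}\label{thm:main2}
Let $n\geq 5$. If a finite group $G$ admits a non-trivial homomorphism $B_n'\to G$, then
\[
n!/2\ \text{ divides }\ |G|.
\]
Conversely, every positive multiple of $n!/2$ is the order of such a group $G$.
\end{theorem}

Neither theorem holds for $n=4$, because of the surjections $B_4\to S_3$ and $B_4'\to \Z/3$. The proofs use neither the classification of finite simple groups nor a computer.

If we set aside the quotients that lie over the symmetric or alternating group, then more is true. The answer involves Minkowski's number
\[
M(d)=\prod_{p\ \mathrm{prime}} p^{\,\floor*{\frac{d}{p-1}}+\floor*{\frac{d}{p(p-1)}}+\floor*{\frac{d}{p^2(p-1)}}+\cdots},
\]
the least common multiple of the orders of the finite subgroups of $\GL_d(\mathbb{Q})$; see~\cite{minkowski}.

\begin{theorem}\label{thm:main3}
Let $n\geq 45$ and $g=\floor{n/2}-1$. Let $G$ be a finite group that admits either
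\begin{enumerate}
\item a non-cyclic homomorphism $B_n\to G$ whose image does not map onto $S_n$, or
\item a non-trivial homomorphism $B_n'\to G$ whose image does not map onto $A_n$.
\end{enumerate}
Then $M(2g)/2$ divides $|G|$. If $n$ is even, then in each of the two cases the greatest common divisor of the orders of all such groups $G$ is exactly $M(n-2)/2$.
\end{theorem}

For comparison, the prime $2$ has exponent $2n-O(\log n)$ in $M(2g)$ and exponent less than $n$ in $n!$. The proof of Theorem~\ref{thm:main3} does use the classification. It leaves the following question open.

\begin{question}
What is the greatest common divisor in Theorem~\ref{thm:main3} when $n$ is odd, or when $5\leq n<45$?
\end{question}

\p{Prior results} The bounds of~\cite{cklp} are $2^{k-1}k!$ for $B_n$ and $2^{k-2}(k-1)!$ for $B_n'$, where $k=\floor{n/2}$. They come from counting the stabilizer of a totally symmetric set, a notion due to Kordek--Margalit~\cite{km}. Caplinger--Kordek~\cite{ck} and Scherich--Verberne~\cite{sv} improved the bound for $B_n$. Kolay~\cite{kolay1,kolay2} then proved that $S_n$ and $A_n$ are the unique smallest non-cyclic quotients of $B_n$ and $B_n'$, answering both questions posed in~\cite{cklp}, the first of which is due to Margalit. The smallest non-abelian quotients of other Artin groups have since been found by Gavazzi--Haladjian--Paris~\cite{ghp} and Hughes--Ng--Ragosta--Scherich--Verberne~\cite{hnrsv}.

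Some divisibility is visible in earlier work. The stabilizer count of~\cite{cklp} shows that $k!$ divides the order of a non-cyclic quotient of $B_n$, and the divisibility properties of the orders of images of rotations go back to Artin~\cite{artin} and Lin~\cite{lin}. Kolay's argument bounds the size of a conjugacy class by exhibiting distinct elements in it, so it gives an inequality only. We work instead with one prime at a time, and apply the stabilizer count to families of commuting non-abelian subgroups. The hardest case is that of the prime $2$ when the half-twists have odd order.

For Theorem~\ref{thm:main3} we run through the finite simple groups, as Kielak--Pierro~\cite{kp} did for mapping class groups and Caplinger--Kordek~\cite{ck} did for small braid groups. Our treatment of the classical groups is in the spirit of the work of Formanek~\cite{formanek} and Sysoeva~\cite{sysoeva} on low-dimensional complex representations of $B_n$.

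\subsection*{Overview}
Section~\ref{sec:minimal} introduces minimal quotients and shows that certain relations among half-twists can hold in only one of them, the symmetric group. Section~\ref{sec:sylow} bounds their Sylow subgroups from below. Section~\ref{sec:reps} bounds the dimensions of projective representations and is needed only for Theorem~\ref{thm:main3}. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{Minimal quotients}\label{sec:minimal}

From now on $n\geq 5$ and $k=\floor{n/2}$. We view $B_n$ as the mapping class group of a disk with marked points $1,\dots,n$, so that $\sigma_i$ is the half-twist about the segment from $i$ to $i+1$. We put $B_b=\langle\sigma_1,\dots,\sigma_{b-1}\rangle$, and we write $B(D)$ for the group of braids supported in a subdisk $D$. The group $B_n'$ consists of the braids with exponent sum zero, and it is perfect by a theorem of Gorin--Lin (see~\cite{lin}).

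The rotation $\delta_b=\sigma_1\cdots\sigma_{b-1}$ conjugates $\sigma_i$ to $\sigma_{i+1}$ for $i\leq b-2$. In particular, a quotient of $B_b$ in which $\sigma_1=\sigma_2$ is cyclic. The Garside element $\Delta_b$ conjugates $\sigma_i$ to $\sigma_{b-i}$, and $\Delta_b^2=\delta_b^b$ is central in $B_b$. We have
\[
\Delta_3^2=(\sigma_1\sigma_2^2)^2=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2
\qquad\text{and}\qquad
\Delta_4=(\sigma_2\sigma_1\sigma_3)^2 .
\]
Hence $\sigma_2\sigma_1^2\sigma_2$ commutes with $\sigma_1$, and likewise $\sigma_2\sigma_3^2\sigma_2$ commutes with $\sigma_3$.

By the change-of-coordinates principle~\cite{fm}, disjoint subdisks that contain the same number $b\geq 2$ of marked points can be permuted arbitrarily by braids. As in~\cite{cklp}, we may take these braids to lie in $B_n'$, by composing with a power of a half-twist in one of the subdisks. For the same reason, the elements $\sigma_i\sigma_l^{-1}$ with $|i-l|\geq 2$ are all conjugate in $B_n'$.

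\begin{lemma}\label{lem:gen}
The elements $\sigma_i\sigma_l^{-1}$ generate $B_n'$. If $3\leq b\leq n-4$, then it is enough to take those with $i,l\leq b$ together with those with $i,l>b$.
\end{lemma}

\begin{proof}
The subgroup $L\leq B_n'$ generated by all $\sigma_i\sigma_l^{-1}$ is generated by the $\sigma_i\sigma_4^{-1}$. The braid $\sigma_1^{\pm1}$ commutes with these for $i\neq 2$, and it conjugates $\sigma_2\sigma_4^{-1}$ in the same way as $(\sigma_1\sigma_4^{-1})^{\pm 1}$ does. So $L$ is normal in $B_n=\langle L,\sigma_1\rangle$ with cyclic quotient, and $L=B_n'$. For the second statement, put $\alpha=\sigma_b\sigma_1^{-1}$ and $\beta=\sigma_{b+1}\sigma_{n-1}^{-1}$. Then $\alpha\beta\alpha(\beta\alpha\beta)^{-1}=\sigma_{n-1}\sigma_1^{-1}$, and this element and the given ones produce every $\sigma_i\sigma_l^{-1}$.
\end{proof}

\p{The structure of a minimal quotient} A finite non-cyclic quotient of $B_n$ is \emph{minimal} if all of its proper quotients are cyclic. Every finite non-cyclic quotient of $B_n$ maps onto a minimal one.

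Let $Q$ be a minimal quotient and let $s_i\in Q$ be the image of $\sigma_i$. The group $Q'$ is non-trivial and perfect, and it lies in every non-trivial normal subgroup of $Q$. Therefore $C_Q(Q')=1$ and $Q'\cong T^r$ for a non-abelian simple group $T$. Since $Q=Q'\langle s_1\rangle$, the element $s_1$ permutes the $r$ factors transitively. We fix the following notation:
\begin{itemize}
\item $\pi\colon Q'\to T$ is the projection to one factor, and $\phi\colon B_n'\to T$ is the resulting surjection;
\item $Q_b$ is the image of $B_b$ in $Q$, and $H_b=Q_b'$;
\item $m$ is the common order of the $s_i$.
\end{itemize}
We have $m\geq 2$. If $m=2$, then $Q$ is a non-cyclic quotient of $S_n$, so that $Q\cong S_n$ and $T\cong A_n$.

\begin{lemma}\label{lem:minimal}
\leavevmode
\begin{enumerate}
\item The map $\pi$ is injective on any subgroup of $Q'$ that commutes with some $s_i$. In particular, $\phi(B_b')\cong H_b$ for $b\leq n-2$.
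\item Every surjection from $B_n'$ to a finite simple group arises as the map $\phi$ for some minimal quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in T^r$ commutes with $s_i$, then the set of factors in which $x$ is non-trivial is invariant under $s_i$. So this set is empty or consists of all factors. This proves (1).

Let $K$ be the kernel of a surjection from $B_n'$ to a finite simple group $T$, which must be non-abelian. As $B_n'$ is finitely generated, $K$ has a finite number $r$ of conjugates in $B_n$. The quotient of $B_n'$ by their intersection is $T^r$. The group $B_n$ acts on it by conjugation, permuting the factors transitively. Let $Q$ be the image of $B_n$ in $\Aut(T^r)$. Then $Q'\cong T^r$ is the group of inner automorphisms. It is a minimal normal subgroup of $Q$ with trivial centralizer, so every non-trivial normal subgroup contains it. Thus $Q$ is minimal, and one of the projections $B_n'\to Q'\to T$ is the given surjection.
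\end{proof}

\p{Relations among half-twists} The next lemma lets us recognize the symmetric group among the minimal quotients.

\begin{lemma}\label{lem:key}
If a power $t\neq 1$ of $s_1$ commutes with $s_2s_3^2s_2$, then $m=2$.
\end{lemma}

\begin{proof}
Write $x\cdot t=xtx^{-1}$. The centralizer $C=C_Q(t)$ contains $s_i$ for $i\neq 2$. Put
\[
y_3=s_2^2,\qquad y_4=s_3y_3s_3^{-1}=s_2^{-1}s_3^2s_2,\qquad y_5=s_4y_4s_4^{-1}.
\]
By the braid relations, $s_4$ commutes with $y_3$ and $s_3$ commutes with $y_5$. The hypothesis says that $y_3y_4\in C$. Conjugating first by $s_4$ and then by $s_3$, we find that $y_3y_5$ and $y_4y_5$ lie in $C$. Hence $C$ contains
\[
(y_4y_5)(y_3y_5)^{-1}(y_3y_4)=y_4^2,
\]
and so also $y_3^2=s_3^{-1}y_4^2s_3$. Set $t'=y_3\cdot t=y_3^{-1}\cdot t$. Then $s_2^2$ interchanges $t$ and $t'$.

We claim that $s_i$ fixes $t'$ for $i\neq 2$. This is clear for $i\geq 4$. Next, $s_3\cdot t'=y_4\cdot t=y_3^{-1}\cdot t=t'$. Finally, $s_1y_3s_1y_3$ is the image of $\Delta_3^2$ and so lies in $C$, which gives $s_1\cdot t'=y_3^{-1}s_1^{-1}\cdot t=t'$.

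The set $\{t,t'\}$ is therefore preserved by $\langle\sigma_1,\sigma_2^2,\sigma_3,\dots,\sigma_{n-1}\rangle$. This group contains the standard generators $(\sigma_{l-1}\cdots\sigma_{i+1})\sigma_i^2(\sigma_{l-1}\cdots\sigma_{i+1})^{-1}$, $i<l$, of the pure braid group; for $i=1$ use $\sigma_2\sigma_1^2\sigma_2^{-1}=\sigma_1^{-1}\sigma_2^2\sigma_1$. Let $P$ be the image of the pure braid group in $Q$. The squares of the elements of $P$ generate a normal subgroup of $Q$ that centralizes $t$. Since $C_Q(Q')=1$, this subgroup does not contain $Q'$, and so it is trivial. Then $P$ is an abelian normal subgroup of $Q$, so $P=1$ and $s_1^2=1$.
\end{proof}

\begin{lemma}\label{lem:indep}
Suppose that $m\geq 3$.
\begin{enumerate}
\item The elements $s_1,s_3,\dots,s_{2k-1}$ are a basis for a subgroup isomorphic to $(\Z/m)^k$.
\item The group $H_b$ is non-abelian for $b\geq 3$.
\end{enumerate}
\end{lemma}

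\begin{proof}
Suppose that $s_1^{a_1}s_3^{a_2}\cdots s_{2k-1}^{a_k}=1$. The element $s_2s_3^2s_2$ commutes with $s_3,\dots,s_{2k-1}$, and hence with $s_1^{a_1}$. By Lemma~\ref{lem:key}, $m$ divides $a_1$. The $s_{2i-1}$ can be permuted arbitrarily by conjugation, so $m$ divides every $a_i$. This proves (1).

For (2), suppose that $H_3$ is abelian. Since $Q_3=H_3\langle s_1\rangle$ and $H_3=Q_3'$, the endomorphism $x\mapsto [s_1,x]$ of the finite group $H_3$ is surjective, and hence injective. The braid $\Delta_3^2\sigma_1^{-6}\in B_3'$ commutes with $\sigma_1$, so its image in $H_3$ is trivial. That is, $s_2s_1^2s_2=s_1^4$. Conjugating by $\Delta_4$ gives $s_2s_3^2s_2=s_3^4$. This element commutes with $s_1$, contrary to Lemma~\ref{lem:key}.
\end{proof}

\section{Sylow subgroups}\label{sec:sylow}

In this section and the next, $Q$ is a minimal quotient with $m\geq 3$. We write $v_p$ for the $p$-adic valuation, and $v_p(G)=v_p(|G|)$ for a finite group $G$. We will often use the identity
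\begin{equation}\label{eq:legendre}
v_p(n!)=j+v_p(j!),\qquad j=\floor{n/p}.
\end{equation}

\p{Primes that divide $m$} For these primes it is enough to sharpen the counts of~\cite{cklp} and~\cite{ck} by means of Lemma~\ref{lem:indep}.

\begin{proposition}\label{prop:divide}
The order of $Q$ is divisible by $m^kk!$, and the order of $T$ is divisible by $m^{k-1}k!$. The element $\phi(\sigma_1\sigma_3^{-1})$ has order $m$.
\end{proposition}

\begin{proof}
Let $X=\{s_1,s_3,\dots,s_{2k-1}\}$. The stabilizer of $X$ under conjugation in $Q$ maps onto $S_k$, and the kernel contains $\langle X\rangle\cong(\Z/m)^k$. This gives the first statement.

The stabilizer $L$ of $X$ in $Q'$ also maps onto $S_k$. The elements $s_1s_{2i-1}^{-1}$ generate a normal subgroup $A\cong(\Z/m)^{k-1}$ of $L$, consisting of the vectors in $\langle X\rangle$ with coordinate sum zero. By Lemma~\ref{lem:minimal}, $\pi$ is injective on $A$. This gives the last statement, and it also shows that $L\cap\ker\pi$ centralizes $A$. As $1\neq-1$ in $\Z/m$, the group $S_k$ acts faithfully on $A$. So $L\to S_k$ factors through a surjection $\pi(L)\to S_k$, whose kernel contains $\pi(A)$.
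\end{proof}

\p{Primes that do not divide $m$} The rest of this section is the proof of the following proposition.

\begin{proposition}\label{prop:coprime}
If the prime $p$ does not divide $m$, then $v_p(T)\geq v_p(n!)$.
\end{proposition}

We need two lemmas. The first replaces the half-twists in the previous proof by braid groups on disjoint subdisks.

\begin{lemma}\label{lem:blocks}
Let $3\leq b\leq n-2$, let $j\geq 1$, and suppose that $jb\leq n$. Then $T$ contains $j$ pairwise commuting copies of $H_b$, and $|H_b/Z(H_b)|^j\,j!$ divides $|T|$. If $jb<n$, then $|H_b|^j\,j!$ divides $|T|$.
\end{lemma}

\begin{proof}
Choose disjoint subdisks $D_1,\dots,D_j$, each enclosing $b$ consecutive marked points, with $B(D_1)=B_b$. The groups $K_i=\phi(B(D_i)')$ commute pairwise and are isomorphic to $H_b$. They are non-abelian and therefore distinct. The stabilizer in $T$ of the set $\{K_1,\dots,K_j\}$ maps onto $S_j$, and the kernel contains $K=K_1\cdots K_j$. The action of $K$ on the $K_i$ by conjugation gives a surjection $K\to\prod_iK_i/Z(K_i)$. This proves the first divisibility.

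If $jb<n$, we show that $K$ is the direct product of the $K_i$. We may assume that $j\geq2$, so that $b\leq n-4$, and we may choose the subdisks to omit the point $b+1$. By symmetry it is enough to show that every $z\in K_1\cap K_2\cdots K_j$ is trivial. Since $z\in K_2\cdots K_j$, it commutes with $\phi(\sigma_i\sigma_l^{-1})$ for $i,l\leq b$. Since $z\in K_1$, it commutes with $\phi(\sigma_i\sigma_l^{-1})$ for $i,l>b$. By Lemma~\ref{lem:gen}, $z\in Z(T)=1$.
\end{proof}

The second lemma bounds the contribution of one subdisk. It relies on Burnside's transfer theorem: a Sylow subgroup that is central in its normalizer has a normal complement~\cite[Chapter 7]{gorenstein}. We use the following standard consequence.
\begin{itemize}
\item[($*$)] If a finite group of even order has no subgroup of index $2$, then its Sylow $2$-subgroups are not cyclic. If they have order $4$, then the three involutions in any one of them are conjugate in the group.
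\end{itemize}
A group generated by elements of odd order has no subgroup of index $2$.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item If $p\leq n$ is an odd prime that does not divide $m$, then $p$ divides $|H_p/Z(H_p)|$.
\item If $m$ is odd, then $v_2(H_3/Z(H_3))\geq 2$ and $v_2(H_4/Z(H_4))\geq 3$, and $H_4$ has an element of order $4$.
\item If $m$ is odd, then $v_2(H_3)\geq 3$ or $v_2(H_4)\geq 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $3\leq b\leq n$ let $R_b=Q_b/C_{Q_b}(H_b)$. Then $R_b'\cong H_b/Z(H_b)$, and the indices $[Q_b:H_b]$ and $[R_b:R_b']$ divide $m$. By Lemma~\ref{lem:indep} we have $R_b'\neq1$, so $\sigma_1$ and $\sigma_2$ have distinct images in $R_b$. The center of $B_b$ maps trivially to $R_b$. It follows that $\delta_p$ has order $p$ in $R_p$, which proves (1).

Now let $m$ be odd. In the same way $\Delta_3$ has order $2$ in $R_3$. By ($*$), the Sylow $2$-subgroups of $R_3$ are not cyclic, and so $v_2(R_3')\geq 2$.

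Next, $\sigma_1$ and $\sigma_3$ have distinct images in $R_4$. Otherwise $s_1s_3^{-1}$ would be central in $Q_4=H_4\langle s_1\rangle$, whereas it has order $m\geq3$ and is inverted by $\Delta_4$. So the image $z$ of $\Delta_4$ in $R_4$ has order $2$, and the image $c$ of $\sigma_2\sigma_1\sigma_3$ has order $4$, with $c^2=z$. Hence $Q_4$ has an element of order $4$, which necessarily lies in $H_4$.

Let $C\leq R_4$ be generated by the images of $\sigma_2$ and $\sigma_1\sigma_3$. These generators have odd order, $c$ lies in $C$, and $z$ is central in $C$. So ($*$) applies to $C/\langle z\rangle$, and $8$ divides $|C|$. This completes the proof of (2).

For (3), suppose that $v_2(H_4)=3$. A Sylow $2$-subgroup $P$ of $C$ containing $c$ then has order $8$, and it is isomorphic to a Sylow $2$-subgroup of $Q_4$. By ($*$), $P/\langle z\rangle$ is non-cyclic, and each of its three non-trivial cosets is conjugate to $\{c,c^{-1}\}$. So $z$ is the only involution in $P$, and $P$ is the quaternion group. In particular, all proper subgroups of $P$ are cyclic. A Sylow $2$-subgroup of $Q_3$ embeds in $P$, and it is not cyclic because it maps onto a Sylow $2$-subgroup of $R_3$. So it has order $8$, and $v_2(H_3)=3$.
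\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coprime}]
We may assume that $p\leq n$. Suppose first that $p$ is odd, and let $j=\floor{n/p}$. If $j=1$, then $v_p(n!)=1$. By Lemma~\ref{lem:local}(1), $p$ divides $|Q'|=|T|^r$, which is what we need. If $j\geq 2$, then Lemma~\ref{lem:blocks} applies with $b=p$ and gives $v_p(T)\geq j+v_p(j!)=v_p(n!)$.

Now let $p=2$, so that $m$ is odd. By Lemma~\ref{lem:local}(2), the group $T^r$ has an element of order $4$, and hence so does $T$. Then ($*$) gives $v_2(T)\geq 3$, which settles the case $n=5$. For $n=6$, Lemma~\ref{lem:blocks} with two subdisks of size $3$ gives $v_2(T)\geq 2\cdot 2+1>v_2(6!)$.

Let $n\geq 7$ and $j=\floor{n/4}$. Lemma~\ref{lem:blocks} with $j$ subdisks of size $4$ gives
\[
v_2(T)\geq 3j+v_2(j!)=v_2((4j)!).
\]
This is enough when $n$ is $4j$ or $4j+1$. In the remaining cases we have $v_2(n!)=3j+1+v_2(j!)$, and both $4j<n$ and $3(j+1)<n$. We may therefore use the last statement of Lemma~\ref{lem:blocks}. If $v_2(H_4)\geq 4$, then $j$ subdisks of size $4$ give $v_2(T)\geq 4j+v_2(j!)$. If not, then $v_2(H_3)\geq3$ by Lemma~\ref{lem:local}(3), and $j+1$ subdisks of size $3$ give $v_2(T)\geq 3j+3+v_2(j!)$. Either bound is at least $v_2(n!)$.
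\end{proof}

\section{Projective representations}\label{sec:reps}

We continue to assume that $m\geq 3$. A quadratic form is called non-degenerate if its polar bilinear form is non-degenerate.

\begin{proposition}\label{prop:dim}
Let $n\geq 45$, and let $V$ be a vector space of dimension $d$ over an algebraically closed field $F$ of any characteristic. Let $\hat T\leq\GL(V)$ be a finite, perfect, irreducible group whose quotient by its subgroup of scalars is $T$. Then $d\geq n-2$. If $\hat T$ preserves a non-degenerate quadratic form, then $d\geq n-1$.
\end{proposition}

We may assume throughout the proof that $d\leq n-2$. Call a subdisk \emph{small} if it contains five or six marked points, and call a braid \emph{small} if it lies in $B(D)'$ for some small subdisk $D$. We first choose lifts of small braids to $\hat T$.

\begin{lemma}\label{lem:lifts}
For each small braid $\beta$, the element $\phi(\beta)$ has a unique lift $\hat\beta\in\hat T$ for which the eigenvalue $1$ has algebraic multiplicity greater than $d/2$. The map $\beta\mapsto\hat\beta$ is equivariant under conjugation by $B_n'$, and it is a homomorphism on $B(D)'$ for each small $D$. If $\beta\in B(D_1)'$ and $\gamma\in B(D_2)'$ for disjoint small subdisks $D_1$ and $D_2$, then $(\hat\beta-1)(\hat\gamma-1)=0$.
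\end{lemma}

\begin{proof}
Let $j=\floor{n/6}\geq 7$, and let $D_1,\dots,D_j$ be any disjoint subdisks with six marked points each. One small subdisk, or two disjoint ones, can always be enlarged to members of such a family. Let $E_i$ be the commutator subgroup of the preimage of $\phi(B(D_i)')$ in $\hat T$. As $B_6'$ is perfect, $E_i$ is perfect and maps onto $\phi(B(D_i)')$. For $i\neq l$ the groups $E_i$ and $E_l$ commute modulo scalars, and so they commute by the three subgroups lemma.

Each composition factor of $V$ as a module for $E_1\times\cdots\times E_j$ is a tensor product of irreducible modules for the $E_i$. Define its support to be the set of $i$ for which $E_i$ acts non-trivially. A factor whose support has size $s$ has dimension at least $2^s$, since the $E_i$ are perfect. The $E_i$ are permuted arbitrarily by conjugation in $\hat T$, so if one set of size $s$ is a support then all of them are. If $s\geq 2$, this gives
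\[
d\geq 2^s\binom js\geq\min\{2j(j-1),2^j\}>6j+3\geq n-2,
\]
a contradiction. So every support has size at most one.

By symmetry, the factors with support $\{1\}$ have total dimension at most $d/j$. Hence each element of $E_1$ has the eigenvalue $1$ with multiplicity greater than $d/2$. Two matrices with this property cannot differ by a non-trivial scalar. This proves existence and uniqueness of the lifts, and it shows that $\hat\beta\in E_1$ for $\beta\in B(D_1)'$. Equivariance and multiplicativity follow from uniqueness.

Let $I_i$ be the augmentation ideal of $F[E_i]$. Since $E_i$ is perfect, $I_i^2=I_i$. So the submodule $V_0=I_1I_2V$ satisfies $I_1V_0=I_2V_0=V_0$. An irreducible quotient of $V_0$ would have both $1$ and $2$ in its support. Hence $V_0=0$, which gives the last statement.
\end{proof}

The group $T$ acts on the set of subspaces of $V$. Put
\[
W=\sum_{\beta\in B_3'}\im(\hat\beta-1)
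\qquad\text{and}\qquad
W_b=\sum_{\gamma\in B_b'}\phi(\gamma)W\quad(3\leq b\leq n).
\]
By equivariance, every element of $B_n'$ that normalizes $B_3'$ preserves $W$. In particular $W_3=W$.

\begin{lemma}\label{lem:chain}
We have $d\geq\dim W+n-4$.
\end{lemma}

\begin{proof}
We first show that $W_{n-2}\neq V$. Let $x_{i,l}$ be the lift of $\sigma_i\sigma_l^{-1}$ given by Lemma~\ref{lem:lifts}, and let $U_{i,l}=\im(x_{i,l}-1)$. Any three standard segments lie in a small subdisk, so $x_{i,j}x_{j,l}=x_{i,l}$. Let
\[
Y=U_{1,2}+U_{2,3}+\cdots+U_{n-4,n-3}.
\]
For $i,l\leq n-3$, the element $x_{i,l}$ preserves $Y$ and acts trivially on $V/Y$. Lemma~\ref{lem:gen} for $B_5'$ now shows that $W\subseteq Y$, and the same lemma for $B_{n-2}'$ shows that $W_{n-2}\subseteq Y$.

Suppose that $Y=V$, and put $u=x_{1,n-1}-1$ and $u'=x_{5,n-1}-1$. By Lemma~\ref{lem:lifts}, $u$ vanishes on $U_{i,i+1}$ for $3\leq i\leq n-4$, and $u'$ vanishes on $U_{1,2}$ and $U_{2,3}$. So $V=\ker u+\ker u'$, and therefore $\im(u-u')=\im u+\im u'$. Since $u-u'=(x_{1,5}-1)x_{5,n-1}$, this says that
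\[
U_{1,5}=U_{1,n-1}+U_{5,n-1}.
\]
The three braids involved are conjugate in $B_n'$, so these three subspaces have the same dimension. Hence they are equal to a single subspace $U$. Each $\sigma_i$ commutes with at least two of $\sigma_1,\sigma_5,\sigma_{n-1}$, and $\sigma_3$ commutes with all three. So every $\sigma_i\sigma_3^{-1}$ preserves $U$, and $U$ is $T$-invariant by Lemma~\ref{lem:gen}. But $U\neq0$ because $\phi(\sigma_1\sigma_5^{-1})$ has order $m$, and $U\neq V$ because $1$ is an eigenvalue of $x_{1,5}$. This contradicts irreducibility. So $W_{n-2}\neq V$.

Now suppose that $W_b=W_{b+1}$ for some $3\leq b\leq n-2$. For $l\leq b$, the braid $\sigma_1\sigma_l^{-1}$ lies in $B_{b+1}'$ and so preserves $W_{b+1}$. For $l>b$, it normalizes $B_3'$ and $B_b'$ and so preserves $W_b$. Thus $W_b$ is $T$-invariant. It is non-zero because $\phi(B_3')\neq1$, and it lies in $W_{n-2}\neq V$. This again contradicts irreducibility. So all $n-4$ inclusions in the chain $W_3\subseteq W_4\subseteq\cdots\subseteq W_{n-1}$ are strict.
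\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
By Lemma~\ref{lem:chain}, we must show that $\dim W\geq 2$, and that $\dim W\geq 3$ in the orthogonal case. The group $\Gamma=\{\hat\beta:\beta\in B_3'\}$ maps onto $\phi(B_3')\cong H_3$, so it is non-abelian by Lemma~\ref{lem:indep}. It is the commutator subgroup of $\langle x_{1,4},x_{2,4}\rangle$, which preserves $W$. So $\Gamma$ acts on $W$ with determinant $1$.

If $\dim W\leq 1$, then $\Gamma$ acts trivially on $W$. Then $(x-1)(y-1)=0$ for all $x,y\in\Gamma$, and $\Gamma$ is abelian. So $\dim W\geq 2$.

Suppose that $\hat T$ preserves a non-degenerate quadratic form and that $\dim W=2$. The Dickson invariant $x\mapsto\rank(x-1)\bmod 2$ is a homomorphism on the orthogonal group~\cite[Chapter 11]{taylor}. As $\hat T$ is perfect, $\rank(x-1)$ is even for all $x\in\hat T$. Also, $\Gamma$ fixes $W^\perp$ pointwise, since $\ker(x-1)=\im(x-1)^\perp$ for an isometry $x$.

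If $W\cap W^\perp=0$, then $\Gamma$ embeds in the orthogonal group $F^\times\rtimes\Z/2$ of the plane $W$. The elements $x$ outside $F^\times$ have $\rank(x-1)=1$, so $\Gamma$ is abelian. Otherwise, choose a line $L\subseteq W\cap W^\perp$. Then $\Gamma$ acts trivially on $L$, and hence on $W/L$ by the determinant condition. For $x,y\in\Gamma$, the map
\[
xy-yx=(x-1)(y-1)-(y-1)(x-1)
\]
therefore has image in $L$. So the rank of $xyx^{-1}y^{-1}-1$ is both even and at most $1$, and again $\Gamma$ is abelian. Both cases are impossible, so $\dim W\geq 3$.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main1}, \ref{thm:main2} and~\ref{thm:main3}}\label{sec:proofs}

The first two theorems follow by combining the two propositions of Section~\ref{sec:sylow}.

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
The image of a non-cyclic homomorphism $B_n\to G$ maps onto a minimal quotient, and the image of a non-trivial homomorphism $B_n'\to G$ maps onto a simple group. By Lemma~\ref{lem:minimal}(2), both divisibility statements follow if we show that $n!$ divides $|Q|$ and $n!/2$ divides $|T|$ for every minimal quotient $Q$. This is clear when $m=2$, so let $m\geq 3$ and let $p$ be a prime.

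If $p$ does not divide $m$, then $v_p(Q)\geq v_p(T)\geq v_p(n!)$ by Proposition~\ref{prop:coprime}.

If $p$ is odd and divides $m$, then $\floor{n/p}\leq\floor{n/3}\leq k-1$. Proposition~\ref{prop:divide} and~\eqref{eq:legendre} give
\[
v_p(Q)\geq v_p(T)\geq k-1+v_p(k!)\geq v_p(n!).
\]

If $p=2$ and $m$ is even, then they give
\[
v_2(Q)\geq k+v_2(k!)=v_2(n!)
\qquad\text{and}\qquad
v_2(T)\geq k-1+v_2(k!)=v_2(n!/2).
\]
This proves the divisibility statements.

For the converses, let $a\geq 1$. The image of the homomorphism $B_n\to S_n\times\Z/2a$ given by $\sigma_i\mapsto((i\ \ i+1),1)$ has commutator subgroup $A_n$ and abelianization $\Z/2a$. So it is non-cyclic of order $a\cdot n!$. The group $A_n\times\Z/a$ has order $a\cdot n!/2$ and receives a non-trivial homomorphism from $B_n'$.
\end{proof}

For the third theorem we need a classical computation, whose method is Minkowski's~\cite{minkowski}.

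\begin{lemma}\label{lem:minkowski}
Let $g\geq 4$. Then $M(2g)/2$ divides $(4g)!/2$, and it divides $|\PSp_{2g}(q)|$ for every prime power $q$. It is the greatest common divisor of the numbers $|\PSp_{2g}(q)|$ for odd primes $q$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and put $a=\floor{2g/(p-1)}$. Then $v_p(M(2g))=a+v_p(a!)=v_p((pa)!)$ and $pa\leq 4g$, which gives the first statement. Recall that
\[
|\Sp_{2g}(q)|=q^{g^2}\prod_{i=1}^g(q^{2i}-1)=\gcd(2,q-1)\,|\PSp_{2g}(q)|.
\]
If $p$ divides $q$, then $v_p(\Sp_{2g}(q))\geq g^2\geq 4g\geq v_p(M(2g))$. If $p$ is odd and does not divide $q$, then the product contains the factors $q^{(p-1)i}-1$ for $1\leq i\leq a$, and these have valuation at least $1+v_p(i)$. So $v_p(\Sp_{2g}(q))\geq v_p(M(2g))$. Equality holds when $q$ is a primitive root modulo $p^2$, and Dirichlet's theorem provides such an odd prime $q$. Finally, if $p=2$ and $q$ is odd, then $v_2(q^{2i}-1)\geq 3+v_2(i)$. So $v_2(\Sp_{2g}(q))\geq 3g+v_2(g!)=v_2(M(2g))$, with equality for $q=3$.
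\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
In either case there is a minimal quotient with $m\geq 3$ such that $|T|$ divides $|G|$. We show that $M(2g)/2$ divides $|T|$, using the classification of finite simple groups. By Theorem~\ref{thm:main2} we have $|T|\geq 45!/2>10^{55}$, so $T$ is not sporadic.

Suppose that $T$ is an exceptional group of Lie type in characteristic $\ell$. Then $T$ embeds in a simple algebraic group of exceptional type in characteristic $\ell$; for ${}^2B_2$ and ${}^3D_4$ we may take $F_4$. Cohen--Seitz~\cite{cs} proved that, for an odd prime $p\neq\ell$, the rank of an elementary abelian $p$-subgroup of such an algebraic group is at most the Lie rank, and so at most $8$. On the other hand, by Lemma~\ref{lem:blocks} the group $T$ contains nine pairwise commuting copies $K_1,\dots,K_9$ of $H_5$. The group $H_5/Z(H_5)$ is non-trivial and perfect. By Burnside's theorem that groups of order $p^aq^b$ are solvable, its order has an odd prime factor $p\neq\ell$. Choose a non-central $p$-element in each $K_i$. These nine elements generate an abelian $p$-group whose image in $\prod_iK_i/Z(K_i)$ has rank $9$. So $T$ contains $(\Z/p)^9$, a contradiction.

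Suppose that $T=A_N$. Artin~\cite{artin} and Lin~\cite{lin} proved that, for $b>6$, a transitive action of $B_b$ on fewer than $2b$ points is either cyclic or conjugate to the standard action on $b$ points. In both cases $(\sigma_1\sigma_3^{-1})^2$ acts trivially. Consider the homomorphism $B_{n-2}\to A_N$ given by $\sigma_i\mapsto\phi(\sigma_i\sigma_{n-1}^{-1})$. It sends $\sigma_1\sigma_3^{-1}$ to $\phi(\sigma_1\sigma_3^{-1})$, which has order $m\geq 3$. So some orbit has at least $2(n-2)\geq 4g$ points. Hence $N\geq 4g$, and Lemma~\ref{lem:minkowski} applies.

Suppose finally that $T$ is classical (see~\cite{kl} for the standard facts used here). Then $T$ is the quotient by scalars of a perfect, absolutely irreducible group $\hat T$ of the form $\SL_d(q)$, $\SU_d(q)$, $\Sp_d(q)$ or $\Omega_d^{\epsilon}(q)$, where in the last case the quadratic form is non-degenerate. In the first three cases Proposition~\ref{prop:dim} gives $d\geq 2g$, so $\hat T$ contains $\Sp_{2g}(q)$. In the last case it gives $d\geq 2g+1$, so $\hat T$ contains $\Omega_{2g+1}(q)$, a simple group of order $|\PSp_{2g}(q)|$. In every case $|\PSp_{2g}(q)|$ divides $|T|$, and Lemma~\ref{lem:minkowski} applies again.

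It remains to prove sharpness when $n=2g+2$. The Dehn twists about a chain of $2g+1$ curves on a closed surface of genus $g$ act on homology by transvections~\cite{fm}. For each odd prime $q$ this gives a non-cyclic homomorphism $B_n\to\PSp_{2g}(q)$ in which every $\sigma_i$ has order $q$. The image of $B_n$ is generated by elements of odd order, so it does not map onto $S_n$. The image of $B_n'$ is non-trivial; let $T$ be any simple quotient of it. Then $\sigma_1\sigma_3^{-1}$ has odd order in $T$. For the minimal quotient given by Lemma~\ref{lem:minimal}(2), this rules out $m=2$, and Proposition~\ref{prop:divide} then shows that $m$ is odd. By Proposition~\ref{prop:coprime} we have $v_2(T)\geq v_2(n!)$, so $T\not\cong A_n$. Thus $G=\PSp_{2g}(q)$ satisfies both hypotheses of the theorem for every odd prime $q$, and the last statement of Lemma~\ref{lem:minkowski} completes the proof.
\end{proof}

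\begin{thebibliography}{99}

\bibitem{artin} E.~Artin, \emph{Braids and permutations}, Ann. of Math. (2) \textbf{48} (1947), 643--649.

\bibitem{ck} N.~Caplinger and K.~Kordek, \emph{Small quotients of braid groups}, arXiv:2009.10139.

\bibitem{cklp} A.~Chudnovsky, K.~Kordek, Q.~Li, and C.~Partin, \emph{Finite quotients of braid groups}, arXiv:1910.07177.

\bibitem{cs} A.~M. Cohen and G.~M. Seitz, \emph{The $r$-rank of the groups of exceptional Lie type}, Nederl. Akad. Wetensch. Proc. Ser. A \textbf{90} (1987), 251--259.

\bibitem{fm} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{formanek} E.~Formanek, \emph{Braid group representations of low degree}, Proc. London Math. Soc. (3) \textbf{73} (1996), 279--322.

\bibitem{ghp} F.~Gavazzi, I.~Haladjian, and L.~Paris, \emph{Smallest quotients and profinite rigidity of irreducible spherical type Artin groups}, arXiv:2609.25940.

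\bibitem{gorenstein} D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{hnrsv} S.~Hughes, T.~Ng, K.~Ragosta, N.~Scherich, and Y.~Verberne, \emph{Spherical and affine Artin groups, finite quotients, and the isomorphism problem}, arXiv:2609.27171.

\bibitem{kp} D.~Kielak and E.~Pierro, \emph{On the smallest non-trivial quotients of mapping class groups}, Groups Geom. Dyn. \textbf{14} (2020), 489--512.

\bibitem{kl} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{kolay1} S.~Kolay, \emph{Smallest non-cyclic quotients of braid and mapping class groups}, arXiv:2110.02162.

\bibitem{kolay2} S.~Kolay, \emph{Smallest nontrivial quotients of the commutator subgroup of braid groups}, arXiv:2110.01782.

\bibitem{km} K.~Kordek and D.~Margalit, \emph{Homomorphisms of commutator subgroups of braid groups}, Bull. Lond. Math. Soc. \textbf{54} (2022), 95--111.

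\bibitem{lin} V.~Lin, \emph{Braids and permutations}, arXiv:math/0404528.

\bibitem{minkowski} H.~Minkowski, \emph{Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. \textbf{101} (1887), 196--202.

\bibitem{sv} N.~Scherich and Y.~Verberne, \emph{Finite image homomorphisms of the braid group and its generalizations}, arXiv:2012.01378.

\bibitem{sysoeva} I.~Sysoeva, \emph{Dimension $n$ representations of the braid group on $n$ strings}, J. Algebra \textbf{243} (2001), 518--538.

\bibitem{taylor} D.~E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\end{thebibliography}

\end{document}
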